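\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\C}{{\mathbb C}}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tp}{\widetilde{\mathfrak p}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\X}{{\mathcal X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
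\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Finiteness of Odd Nilpotent Orbits]
{\bf A Short Proof of the Finiteness of Odd Nilpotent Orbits for Classical Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie superalgebras, nilpotent orbits}

\begin{abstract}
In this paper a one-page proof is given of the theorem of Jenkins and Nakano that the nilpotent cone, $\N$, of a classical simple Lie superalgebra has finitely many $G_\0$-orbits. The only classification of orbits that enters is the Jordan normal form of an ordinary matrix, and a single lemma handles the matrix families together with $G(3)$ and $F(4)$. As originally stated the theorem is false for $\fsl(n|n)$ and $\psl(n|n)$ with $n\geq 2$, and for $\p(n)$ with $n\geq 3$. For these algebras counterexamples are given, and finiteness is proved after adjoining a one-dimensional torus to $G_\0$. All other cases are proved as stated. The consequences for the Duflo-Serganova variety are derived at the end.
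\end{abstract}

\maketitle

\section{Introduction}

\subsection{} A complex semisimple Lie algebra has only finitely many nilpotent orbits. This can be read off from the classification of the orbits, but Richardson \cite{Ric} showed that the classification is not needed. One realizes the Lie algebra as a direct summand of $\gl(V)$, and a comparison of tangent spaces shows that it meets each conjugacy class of matrices in finitely many orbits. The Jordan normal form does the rest.

\subsection{} For a classical Lie superalgebra $\g=\g_\0\oplus\g_\1$ with $\g_\0=\Lie G_\0$, Jenkins and Nakano \cite{JN} studied the {\em nilpotent cone}
$$\N=Z(S^{\bullet}(\g_\1^{*})^{G_\0}_{+})\subseteq \g_\1 .$$
Their main theorem \cite[Theorem 4.4.1]{JN} asserts that $\N$ has finitely many $G_\0$-orbits when $\g$ is classical simple. Their proof has three parts. A matrix reduction in thirteen steps produces orbit representatives for $\gl(m|n)$. A super version of Richardson's theorem then carries finiteness to the other matrix families, by means of a table of complements that are checked one at a time. Finally, the exceptional algebras receive separate arguments.

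The other routes known to us also pass through classifications. Kac \cite{Kac2} classified the irreducible representations with finitely many nilpotent orbits, building on Vinberg's theory of graded Lie algebras \cite{Vin}, and the odd parts of $G(3)$ and $F(4)$ appear in his tables. The orthosymplectic orbits were listed by Kraft and Procesi \cite{KP2} (see also Gruson and Leidwanger \cite{GL}). Recently Entova-Aizenbud and Serganova \cite{ES} proved, for every quasi-reductive Lie superalgebra, that the $\ad$-nilpotent odd elements form finitely many orbits if and only if the self-commuting ones do. Their result is more general than the theorem considered here. It rests on a classification of distinguished odd elements, and to obtain finiteness one must add a description of the self-commuting orbits, as in \cite{DS, GHSS}.

The proof in this paper lists no orbits and uses none of these results. It comes from two observations.
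\begin{itemize}
\item One can compare $G_\0$ directly with the ordinary group $GL(V)$, ignoring the grading of $V$. If $x$ and $Ax-xA$ are both odd, then the odd part of $A$ contributes nothing. Thus $\gl(m|n)$ becomes an instance of the argument and is no longer an input to it.
\item The complements need not be constructed. For the matrix families they are eigenspaces of the defining involutions. For $G(3)$ and $F(4)$ they come from the Killing form, so these two algebras need no orbit analysis of their own.
\end{itemize}
The tangent space argument, and the use of trace forms to find complements for Lie algebras, are due to Richardson. Discarding the components of the wrong degree is the device used by Vinberg for graded Lie algebras. The complement condition for superalgebras and the passage from $D(2,1,\alpha)$ to $\osp(4|2)$ are taken from \cite{JN}. Our contribution is to combine these ideas so that the matrix reduction, the table and the analysis of $G(3)$ and $F(4)$ all disappear.

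The statement in \cite{JN} needs one correction. For
\begin{equation}\label{E:bad}
\fsl(n|n),\ \psl(n|n)\quad (n\geq 2),\qquad\qquad \p(n)\quad (n\geq 3)
\end{equation}
the cone $\N$ has infinitely many $G_\0$-orbits. We prove the theorem as stated for every other algebra considered in \cite{JN}. For the algebras \eqref{E:bad} we prove it with $G_\0$ enlarged by the torus that defines the ${\mathbb Z}$-grading of $\g$.

\subsection{} Section~\ref{S:prelims} fixes notation and recalls the algebras. The proof consists of Lemma~\ref{L:key} in Section~\ref{S:key} and its application, Theorem~\ref{T:main}, in Section~\ref{S:general}. Nothing after that point is needed for it. Section~\ref{SS:counter} contains the counterexamples, and Section~\ref{S:X} determines when the self-commuting variety lies in $\N$. The appendix recovers the orbit representatives of \cite{JN} for $\gl(m|n)$.

\section{Preliminaries}\label{S:prelims}

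\subsection{Notation} We work over $\C$. A Lie superalgebra $\g=\g_\0\oplus\g_\1$ is {\em classical} if the adjoint action of $\g_\0$ integrates to a connected reductive group $G_\0$ with $\Lie G_\0=\g_\0$. The cone $\N=\N_\g$ is the common zero set in $\g_\1$ of the $G_\0$-invariant polynomials that vanish at $0$. Since $G_\0$ is connected, $\N$ and its orbits depend only on the image of $\g_\0$ in $\End(\g_\1)$.

For a superspace $V=V_\0\oplus V_\1$, we write $GL(V)$ for the group of {\em all} invertible linear maps of $V$, homogeneous or not. A {\em similarity class} is a $GL(V)$-conjugacy class in $\End(V)$. The symbol $[\ ,\ ]$ always denotes the superbracket. An odd matrix with blocks $X^{+}:V_\1\to V_\0$ and $X^{-}:V_\0\to V_\1$ is written $(X^{+},X^{-})$.

We use the standard fact that an orbit $H\cdot x$ of a complex algebraic group $H$ in a rational representation is open in its closure and smooth, with tangent space $(\Lie H)\cdot x$ at $x$ (cf. \cite{Bor}).

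\subsection{The simple classical algebras}\label{SS:list} As in \cite[Section 2.2]{JN}, the term ``classical simple'' refers to the following algebras, some of which are only close to being simple (cf. \cite[Section 2.1]{Kac1}). Here $m,n\geq 1$.
\begin{itemize}
\item $\gl(m|n)$, $\fsl(m|n)$ and $\psl(n|n)$.

\item $\osp(m|2n)$, $\tp(n)$ and $\p(n)$. Let $\beta$ be a nondegenerate supersymmetric form on $V$, either even or odd, and define $A^{\dagger}$ by $\beta(Au,v)=(-1)^{|A||u|}\beta(u,A^{\dagger}v)$. Then $A^{\dagger\dagger}=A$ and $(AB)^{\dagger}=(-1)^{|A||B|}B^{\dagger}A^{\dagger}$, so $A\mapsto -A^{\dagger}$ is an involutive automorphism of $\gl(V)$. Its fixed algebra is $\osp(m|2n)$ for $\beta$ even and $\tp(n)$ for $\beta$ odd. One has $\tp(n)_\0=\gl_n$, and $\tp(n)_\1$ consists of the pairs with $X^{+}$ symmetric and $X^{-}$ skew-symmetric. The subalgebra $\p(n)$ has the same odd part and has even part $\fsl_n$.

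\item $\q(n)$ and $\psq(n)$. The first is the fixed algebra in $\gl(n|n)$ of conjugation by $\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$, and its odd part is $\gl_n$ with $GL_n$ acting by conjugation. The second is the subquotient with even part $\gl_n/\C I$ and odd part $\fsl_n$.

\item $D(2,1,\alpha)$ ($\alpha\neq 0,-1$), $G(3)$ and $F(4)$. These are simple, with $\g_\0=\fsl_2\oplus{\mathfrak k}$ and $\g_\1=\C^2\boxtimes W$. The pair $({\mathfrak k},W)$ is respectively $\mathfrak{so}_4$ with its natural module, $G_2$ with its $7$-dimensional module, and $\mathfrak{so}_7$ with its $8$-dimensional spin module.
\end{itemize}

\section{$G_\0$-orbits on $\N$: subalgebras of $\gl(V)$}\label{S:key}

\subsection{} The following lemma reduces the problem to the Jordan normal form.

\begin{lemma}\label{L:key}
Let $\g\subseteq\gl(V)$ be a classical Lie superalgebra, with $G_\0$ a closed subgroup of $GL(V_\0)\times GL(V_\1)$. Assume that either
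\begin{itemize}
\item[(I)] $\g$ is the fixed algebra of an automorphism $\sigma$ of $\gl(V)$ with $\sigma^2=1$, or
\item[(II)] the form $\str(AB)$ is nondegenerate on $\g$.
\end{itemize}
Then for every similarity class $C$, each irreducible component of $C\cap\g_\1$ is a single $G_\0$-orbit. Moreover, $\N$ has finitely many $G_\0$-orbits.
\end{lemma}

\begin{proof}
In case (I) let $M$ be the $(-1)$-eigenspace of $\sigma$. In case (II) let $M$ be the orthogonal complement of $\g$ for the even invariant form $\str(AB)$. In both cases $M$ is a graded subspace with $\gl(V)=\g\oplus M$ and $[M,\g]\subseteq M$.

Let $Y$ be an irreducible component of the locally closed set $C\cap\g_\1$. It is $G_\0$-stable because $G_\0$ is connected. Take $x\in Y$ and $y\in T_xY$. Then $y$ lies in $\g_\1$ and is tangent to $C$, so
$$y=Ax-xA\qquad\text{for some } A=A_\0+A_\1\in\End(V).$$
Since $x$ and $y$ are odd, comparing odd parts gives $y=[A_\0,x]$. Write $A_\0=a+b$ with $a\in\g_\0$ and $b\in M_\0$. Then
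$$y-[a,x]=[b,x]\in\g\cap M=0 .$$
Hence $T_xY\subseteq[\g_\0,x]$, and
$$\dim Y\leq\dim T_xY\leq\dim\,[\g_\0,x]=\dim G_\0\cdot x .$$
So every orbit in $Y$ is dense in $Y$, and therefore open in $Y$. Any two such orbits meet, so $Y$ is one orbit.

The non-leading coefficients of $\det(\lambda I-x)$ are $G_\0$-invariant polynomials in $x\in\g_\1$ that vanish at $0$. Thus $\N$ consists of nilpotent matrices. By the Jordan normal form these lie in finitely many classes $C$, and each $C\cap\g_\1$ has finitely many irreducible components.
\end{proof}

\section{$G_\0$-orbits on $\N$: simple case}\label{S:general}

\subsection{} For the algebras \eqref{E:bad}, let $t\in\C^{*}$ act on $\g_\1$ by $(X^{+},X^{-})\mapsto(tX^{+},t^{-1}X^{-})$. This action commutes with $G_\0$, so it preserves $\N$.

\begin{theorem}\label{T:main}
Let $\g$ be any of the Lie superalgebras in Section~\ref{SS:list}.
\begin{itemize}
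\item[(a)] If $\g$ is not in the list \eqref{E:bad}, then $\N$ has finitely many $G_\0$-orbits.
\item[(b)] If $\g$ is in the list \eqref{E:bad}, then $\N$ has finitely many $(G_\0\times\C^{*})$-orbits.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The algebras $\gl(m|n)$ (with $\sigma=1$), $\osp(m|2n)$, $\tp(n)$ and $\q(n)$ satisfy condition (I) of Lemma~\ref{L:key} by their definitions.

For $G(3)$ and $F(4)$, embed $\g$ in $\gl(\g)$ by the adjoint representation, and replace $G_\0$ by its image. The element $h=\diag(1,-1)\in\fsl_2$ satisfies
$$\str\big((\ad h)^2\big)=8-2\dim W\neq 0,$$
because $\dim W$ is $7$ or $8$. The radical of the supertrace form on $\g$ is therefore a proper ideal. It is zero since $\g$ is simple, so condition (II) holds.

The remaining algebras bring no new actions. The action of $\g_\0$ on $\g_\1$ is the same for $D(2,1,\alpha)$ as for $\osp(4|2)$. For $m\neq n$, the algebras $\fsl(m|n)$ and $\gl(m|n)=\fsl(m|n)\oplus\C I$ have the same cone and the same orbits. The odd part of $\psq(n)$ is a $GL_n$-submodule of $\q(n)_\1$, and restricting invariants gives $\N_{\psq(n)}\subseteq\N_{\q(n)}$. As for the small cases, $\p(2)_\1\cong\fsl_2\oplus\C$ is $\q(2)_\1$ with its conjugation action, while for $\fsl(1|1)$, $\psl(1|1)$ and $\p(1)$ the action is trivial and $\N=\{0\}$.

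(b) Let $\widetilde\g$ be $\gl(n|n)$ or $\tp(n)$, as appropriate. Then $\widetilde\g_\1=\g_\1$, and the even group of $\widetilde\g$ has the same image in $GL(\g_\1)$ as $G_\0\times\C^{*}$. Its invariants are $G_\0$-invariant, so $\N_\g\subseteq\N_{\widetilde\g}$. Now apply (a) to $\widetilde\g$.
\end{proof}

\subsection{Counterexamples}\label{SS:counter} The torus in Theorem~\ref{T:main}(b) cannot be omitted. It is noted in the introduction of \cite{ES} that $\fsl(n|n)$ has infinitely many $\ad$-nilpotent odd orbits. We check that for all of the algebras \eqref{E:bad} there are infinitely many orbits already in the smaller cone $\N$. Note that $x\in\N$ whenever $0$ lies in the closure of $G_\0\cdot x$.

\begin{proposition}\label{P:counter}
If $\g$ is in the list \eqref{E:bad}, then $\N$ has infinitely many $G_\0$-orbits.
\end{proposition}

\begin{proof}
Let $\g$ be $\fsl(n|n)$ or $\psl(n|n)$ with $n\geq2$. The $G_\0$-orbits are those of $SL_n\times SL_n$, acting by $(A,B)\cdot(X^{+},X^{-})=(AX^{+}B^{-1},BX^{-}A^{-1})$. For $t\in\C$ put
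$$x_t=\big(\diag(1,\dots,1,0),\ \diag(0,\dots,0,t)\big).$$
The element $(\diag(uI_{n-1},u^{1-n}),I)$ multiplies the two blocks by $u$ and $u^{n-1}$. Letting $u\to0$ shows that $x_t\in\N$. The adjugate matrix satisfies $\adj(AX^{+}B^{-1})=B\adj(X^{+})A^{-1}$, so the equation $X^{-}=t\adj(X^{+})$ is preserved by the group. It holds for $x_s$ exactly when $s=t$. Hence the $x_t$ lie in distinct orbits.

Let $\g=\p(n)$ with $n\geq3$. Here $g\in SL_n$ sends $(X^{+},X^{-})$ to $(gX^{+}g^{T},(g^{T})^{-1}X^{-}g^{-1})$. Put
$$x_t=\big(\diag(I_{n-2},0_2),\ \diag(0_{n-2},tJ)\big),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The element $\diag(u^2I_{n-2},u^{2-n}I_2)$ multiplies the two blocks by $u^4$ and $u^{2n-4}$, so $x_t\in\N$. Suppose that $g\cdot x_s=x_t$. Since $g$ fixes the first block, it has the form $\left(\begin{smallmatrix}P&Q\\0&R\end{smallmatrix}\right)$ with $PP^{T}=I_{n-2}$. Thus $\det R=(\det P)^{-1}=\pm1$. The second block gives $sJ=tR^{T}JR=t(\det R)J$, so $s=\pm t$.
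\end{proof}

The argument of \cite{JN} does not reach these algebras for the following reason. The complement to $\fsl(m|n)$ proposed in \cite[Section 6]{JN} is spanned by $\diag(I_m,-I_n)$, and it is not stable under brackets with odd elements. The complement listed there for $\p(n)$ is a complement to $\tp(n)$.

\section{Applications to the Self-Commuting Variety}\label{S:X}

\subsection{} Let $\X=\{x\in\g_\1:[x,x]=0\}$ be the self-commuting variety of Duflo and Serganova \cite{DS}. Lemma~\ref{L:key} also identifies $\N$, with no need to know generators for the invariants.

\begin{proposition}\label{P:nilp}
Under the hypotheses of Lemma~\ref{L:key}, $\N$ is the set of nilpotent matrices in $\g_\1$. In particular, $\X\subseteq\N$.
\end{proposition}

\begin{proof}
One inclusion was shown in the proof of the lemma. If $x\in\g_\1$ is nilpotent with similarity class $C$, then $\C^{*}x$ is an irreducible subset of $C\cap\g_\1$, so it lies in one $G_\0$-orbit. Every invariant polynomial $f$ is then constant on $\C^{*}x$, and $f(x)=f(0)$. Thus $x\in\N$. The last assertion follows from $[x,x]=2x^2$.
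\end{proof}

\subsection{} This yields \cite[Corollary 5.3.1]{JN} in every case where that statement is true.

\begin{corollary}
Let $\g$ be one of the algebras in Section~\ref{SS:list}, other than $\fsl(n|n)$, $\psl(n|n)$, $\p(n)$ and $\psq(2n)$ for $n\geq1$. Then
\begin{itemize}
\item[(a)] $\X$ is contained in $\N$,
\item[(b)] the number of $G_\0$-orbits on $\X$ is finite.
\end{itemize}
Both statements fail for the excluded algebras.
\end{corollary}

\begin{proof}
Part (b) follows from (a) and Theorem~\ref{T:main}. Proposition~\ref{P:nilp} gives (a) except for three families. For $\fsl(m|n)$ with $m\neq n$, both cones agree with those of $\gl(m|n)$. For $\psq(n)$, the variety $\X$ consists of the traceless $n\times n$ matrices whose square is scalar, and for odd $n$ the trace condition forces this scalar to be $0$. Such matrices are nilpotent, so they lie in $\N$. For $D(2,1,\alpha)$, each of the three ideals $\fsl_2$ of $\g_\0$ occurs once in $\g_\1\otimes\g_\1$, and $[\g_\1,\g_\1]=\g_\0$ by simplicity. The three components of $[x,x]$ therefore agree with those for $\osp(4|2)$ up to nonzero constants, and the two algebras have the same $\X$.

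For the excluded algebras, $\X$ contains the line spanned by $(I_n,0)$, or by $\diag(I_n,-I_n)$ in the case of $\psq(2n)$. The homogeneous invariant $\det X^{+}$ (for $\psq(2n)$, the determinant) is nonconstant on this line. So the line is not contained in $\N$ and meets infinitely many orbits.
\end{proof}

\section{Appendix: Orbit Representatives for $\gl(m|n)$}

\subsection{} The representatives in \cite[Theorem 3.1.1(b)]{JN} were not needed above, but they too can be read off from a Jordan basis. Let $x$ be an odd nilpotent operator on $V$. For each $k\geq1$ choose a homogeneous basis of a graded complement to $\ker x^{k-1}+x(\ker x^{k+1})$ in $\ker x^k$. As in the usual proof of Jordan's theorem, the chains $v,xv,\dots,x^{k-1}v$ that start at these vectors form a basis of $V$. This basis is homogeneous. Hence the $GL_m\times GL_n$-orbits on $\N$ are classified by the lengths of the chains and the parities of their first vectors. These data are the $ab$-diagrams of Kraft and Procesi \cite{KP1}.

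To obtain the block form of \cite{JN}, list first the $r$ basis vectors $v\in V_\1$ with $xv\neq0$, and list their images first in $V_\0$, in the same order. Read each chain backwards, and start with the chains that contain the most such vectors. Then $X^{+}=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. A chain with $k\geq1$ such vectors contributes a nilpotent Jordan block of size $k$ to the upper left corner of $X^{-}$. In the notation of \cite{JN}, it also contributes a column of $C_{r_1}$ if it starts in $V_\0$, and a row of $R_{r_2}$ if it ends in $V_\1$. The chains of length two that start in $V_\0$ make up the block $I_s$, and the chains of length one give the remaining zero rows and columns.

\begin{thebibliography}{GHSS}

\bibitem[Bor]{Bor} A. Borel, {\em Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[DS]{DS} M. Duflo, V. Serganova, On associated variety for Lie superalgebras, arXiv:math/0509198.

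\bibitem[ES]{ES} I. Entova-Aizenbud, V. Serganova, Balanced and neat elements in quasi-reductive Lie superalgebras, arXiv:2608.23736.

\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, The Duflo-Serganova functor, vingt ans apr\`es, arXiv:2203.00529.

\bibitem[GL]{GL} C. Gruson, S. Leidwanger, C\^ones nilpotents des super alg\`ebres de Lie orthosymplectiques, {\em Ann. Math. Blaise Pascal} 17 (2010), 303--326.

\bibitem[JN]{JN} L. A. Jenkins, D. K. Nakano, The nilpotent cone for classical Lie superalgebras, {\em Proc. Amer. Math. Soc.} 149 (2021). References are to the arXiv text, arXiv:2007.07709.

\bibitem[Kac1]{Kac1} V. G. Kac, Lie superalgebras, {\em Advances in Math.} 26 (1977), 8--96.

\bibitem[Kac2]{Kac2} V. G. Kac, Some remarks on nilpotent orbits, {\em J. Algebra} 64 (1980), 190--213.

\bibitem[KP1]{KP1} H. Kraft, C. Procesi, Closures of conjugacy classes of matrices are normal, {\em Invent. Math.} 53 (1979), 227--247.

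\bibitem[KP2]{KP2} H. Kraft, C. Procesi, On the geometry of conjugacy classes in classical groups, {\em Comment. Math. Helv.} 57 (1982), 539--602.

\bibitem[Ric]{Ric} R. W. Richardson, Conjugacy classes in Lie algebras and algebraic groups, {\em Ann. of Math.} (2) 86 (1967), 1--15.

\bibitem[Vin]{Vin} E. B. Vinberg, The Weyl group of a graded Lie algebra, {\em Math. USSR-Izv.} 10 (1976), 463--495.

\end{thebibliography}

\end{document}
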